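\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Prb}[Thm]{Problem}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}\newcommand{\K}{\mathbb{K}}
\newcommand{\fA}{\mathfrak{A}}\newcommand{\fB}{\mathfrak{B}}\newcommand{\fL}{\mathfrak{L}}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\Li}{\operatorname{Li}}
\newcommand{\lin}{\operatorname{lin}_{\K}}\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

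\begin{document}

\title{Tame operator Lipschitz functions of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a semialgebraic or globally subanalytic function on a subset $\Omega$ of $\R^n$ or $\C^n$. We determine when the functional calculus of $f$ is Lipschitz, uniformly in the size of the matrices, on $n$-tuples that are jointly diagonalizable with bounded condition number. This includes functions of normal matrices and of commuting Hermitian matrices. The criterion is geometric: one takes limits of rescaled copies of the graph of $f$, prolongs the rays of the resulting cones to lines, repeats this $\dim\Omega$ times, and requires all the sets obtained to be graphs. For $\Omega=\R^n$ it follows that a Lipschitz $f$ is operator Lipschitz iff no limit of its rescalings has a corner, so that Kato's example $|t|$ is the only obstruction. In particular, every Lipschitz rational function on $\R^n$ is operator Lipschitz. The criterion is valid in an o-minimal structure iff the structure is polynomially bounded, and it is decidable for semialgebraic functions.
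\end{abstract}
\subjclass[2020]{Primary 47A60, 47A55; Secondary 47B47, 14P10, 03C64.}
\keywords{Diagonalizable matrix; functional calculus; operator Lipschitz function; Schur multiplier; o-minimal structure; tangent cone.}
\maketitle

\section{Introduction}

Which functions are operator Lipschitz is one of the basic questions of perturbation theory. That the function $|t|$ is not was shown by McIntosh and by Kato \cite{kat}; for the history see \cite{ap}. Niemiec \cite{nie} studied the functional calculus on the set of all diagonalizable $k\times k$ matrices with spectrum in a given set. He characterized its continuity by means of divided differences. He also proved that for $k\ge3$ only affine functions act uniformly continuously, and contrasted this with the difficulty of describing the operator Lipschitz functions of normal matrices. That difficulty returns as soon as the diagonalizing similarity is kept bounded, and it is our subject here.

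Let $\K$ be $\R$ or $\C$, let $\Omega\subset\K^n$ and $f\colon\Omega\to\K$. Fix $\kappa>1$; for $\K=\R$ we also allow $\kappa=1$. Denote by $\mathscr D_k^\kappa(\Omega)$ the set of all tuples $X=(X_1,\dots,X_n)$ of complex matrices of the form
$$X_j=P\Diag(z^{(1)}_j,\dots,z^{(k)}_j)P^{-1},\qquad z^{(1)},\dots,z^{(k)}\in\Omega,\quad \|P\|\,\|P^{-1}\|\le\kappa,$$
and put $f[X]=P\Diag(f(z^{(1)}),\dots,f(z^{(k)}))P^{-1}$.

\begin{Prb}\label{prb}
For which $f$ is the map $X\mapsto f[X]$ Lipschitz on $\mathscr D_k^\kappa(\Omega)$ with a constant independent of $k$?
\end{Prb}

For $\K=\R$ these are the \emph{operator Lipschitz} functions of $n$ variables. The case $n=2$ is that of normal matrices, a complex-valued function being split into its real and imaginary parts. For $\K=\C$ they are the \emph{commutator Lipschitz} functions.

Problem~\ref{prb} can be restated in terms of Schur multipliers, and this shows that such functions are differentiable along lines \cite{jw,ap}. Membership in the Besov class $B^1_{\infty,1}(\R^n)$ is sufficient, by theorems of Peller \cite{pel} for $n=1$, of Aleksandrov, Peller, Potapov and Sukochev \cite{apps} for $n=2$, and of Nazarov and Peller \cite{np} for all $n$. In several variables these conditions leave even elementary functions undecided. For instance, $z^{m+1}/\bar z^{m}$, $m\ge1$, is operator Lipschitz on $\R^2$ without being differentiable at the origin \cite{ap2}, and further examples arise from M\"obius transformations \cite{ale}. On the other hand, a Lipschitz semialgebraic function may be operator Lipschitz on each line but not on the plane (Example~\ref{exm:lines}). As far as we know, no necessary and sufficient geometric condition has been available for $n\ge2$, even for rational functions.

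We solve Problem~\ref{prb} for every $n$ and all \emph{tame} functions. Tame means definable in a fixed polynomially bounded o-minimal expansion of the real field \cite{vdd,dm}. The reader may think of semialgebraic or of globally subanalytic sets and functions. No other assumption on $\Omega$ is made.

Put $V=\K^n\times\K$ and write its elements as $x=(x',x'')$. A set $K\subset V$ is a \emph{graph} if $x\mapsto x'$ is injective on $K$. A \emph{cone} is a set $C\ni0$ with $tC=C$ for all $t>0$, and $\K C=\{\lambda v\colon\lambda\in\K,\ v\in C\}$. The \emph{lower limit} of a sequence of sets is $\Li K_i=\{x\colon\dist(x,K_i)\to0\}$.

\begin{Def}
A \emph{zoom class} is a collection $\fA$ of subsets of $V$ that is closed under taking subsets, translations, positive dilations and lower limits. Its \emph{refinement} $\fA'$ is the smallest zoom class that contains $\fA$ and all the sets
$$\lin T+\K C,$$
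where $T$ is an $\R$-linear subspace, $C$ is a cone and $T+C\in\fA$. We put $\fA^{(0)}=\fA$ and $\fA^{(j+1)}=(\fA^{(j)})'$. The smallest zoom class containing the graph of $f$ is denoted by $\fA_f$.
\end{Def}

For $\K=\R$ it is enough to take $T=0$, so refinement just replaces cones $C$ by $C\cup(-C)$. Our two main results are the following.

\begin{Thm}\label{thm:main}
Let $f\colon\Omega\to\K$ be tame and let $p$ be the real dimension of $\Omega$. The following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item there is $M$ such that $\|f[X]-f[Y]\|\le M\max_j\|X_j-Y_j\|$ for all $k$ and all $X,Y\in\mathscr D_k^\kappa(\Omega)$;
\item $f$ is continuous and there is $M$ such that
$$\|f[N]R-Rf[N']\|\le M\max_j\|N_jR-RN_j'\|$$
whenever $R$ is bounded and $N$, $N'$ are commuting $n$-tuples of bounded normal operators with joint spectra in $\Omega$;
\item $f(z)-f(w)=\sum_j\psi_j(z,w)(z_j-w_j)$ for some Schur multipliers $\psi_1,\dots,\psi_n$ on $\Omega\times\Omega$;
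\item every member of $\fA_f^{(p)}$ is a graph.
\end{enumerate}
\end{Thm}

On the whole of $\R^n$ no iteration is needed. We say that $f\colon\R^n\to\R$ has a \emph{corner} if there are $x_i\in\R^n$, $r_i>0$ and a unit vector $u$ such that
$$\frac{f(x_i+r_itu)-f(x_i)}{r_i}\to\alpha t+\beta|t|\quad(t\in\R),\qquad\text{with }\beta\ne0.$$

\begin{Thm}\label{thm:space}
For a tame function $f\colon\R^n\to\R$ the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $f$ is operator Lipschitz;
\item the restrictions of $f$ to lines are operator Lipschitz with a common constant;
\item the Lipschitz constant of $X\mapsto f[X]$ on $\mathscr D^1_k(\R^n)$ is $o(\log k)$;
\item $f$ is Lipschitz and has no corner.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor}\
\begin{enumerate}[\upshape(A)]
\item Let $f\colon\R^n\to\R$ be $1$-Lipschitz and let $Qf=P$ for some polynomials $P$ and $Q\ne0$ of degree at most $N$. Then $f$ is operator Lipschitz with a constant depending only on $n$ and $N$.
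\item If $\K=\C$ and the graph of $f$ is a complex algebraic set, then $f$ is commutator Lipschitz iff it is Lipschitz.
\item There is an algorithm that decides whether a semialgebraic function, given by a formula with rational coefficients, satisfies the conditions of Theorem~\textup{\ref{thm:main}}.
\end{enumerate}
\end{Cor}

For an arbitrary function, condition (iv) of Theorem~\ref{thm:main} is necessary but not sufficient, and we do not solve Problem~\ref{prb} in that generality. In fact the theorem fails in every o-minimal structure that is not polynomially bounded (Example~\ref{exm:exp}).

The form of the criterion is modelled on the iterated refinements used in Whitney's extension problem by Glaeser \cite{gla}, by Bierstone, Milman and Paw\l ucki \cite{bmp}, and by Fefferman \cite{fef}. Its necessity extends the differentiability theorem of Johnson and Williams \cite{jw}. The main work is the sufficiency. Near a stratum, a tame graph is close to a bundle of cones on each of boundedly many ranges of scales, with errors that are summable over the scales. The refinement allows us to projectivize this bundle, which gives a problem of the same kind in lower dimension.

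Section~2 deals with Schur multipliers and with the necessity of the criterion. Section~3 contains the analytic lemma that sums errors over scales, and Section~4 the facts about tame families that we need. Theorem~\ref{thm:main} is proved in Section~5. The remaining results and the examples are in Section~6.

\subsection*{Notation and terminology}
We put $e=(0,1)\in V$ and $e^*x=x''$; $V^*$ is the space of $\K$-linear functionals on $V$. A set is an \emph{$L$-graph} if $|x-y|\le L|x'-y'|$ for any two of its points. Dimensions are real, and $\dim\varnothing=-\infty$. The ball $B(x,r)$ is open, $2B$ is the concentric ball of twice the radius, and $\dist(x,\varnothing)=\infty$. The sign $\lesssim$ hides a positive constant, and $c$ is a small positive constant whose value may vary. When we work with a family of objects, constants may depend on the family but never on its particular member.

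\section{Schur multipliers}

A function $\psi\colon X\times Y\to\C$ is a (\emph{Schur}) \emph{multiplier} if $\psi(x,y)=\langle\alpha(x),\beta(y)\rangle$ for bounded maps $\alpha,\beta$ into a Hilbert space. Its norm $\|\psi\|$ is the infimum of $\sup|\alpha|\cdot\sup|\beta|$. We use the following standard properties; see \cite[Chapter~8]{pau} and \cite[Chapter~II]{ap}. The last two follow from Fourier inversion.
\begin{enumerate}[(M1)]
\item Multipliers form a Banach algebra under pointwise operations. The norm dominates the supremum norm and equals it for functions of one variable only. It does not increase under conjugation, transposition or substitutions $(x,y)\mapsto(g(x),h(y))$.
\item $\|\psi\|$ is the supremum of the norms of the finite submatrices of $\psi$. For a finite matrix it is the norm of entrywise multiplication by $\psi$ with respect to the operator norm.
\item The norm of a block diagonal function is the supremum of the norms of its blocks.
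\item If $g$ is smooth and compactly supported on a Euclidean space, then $g(t(x-y))$ is a multiplier with norm bounded independently of $t>0$.
\item If $B\subset\R^m$ is a ball of radius $r$, $\psi\in C^{2m+1}(2B\times2B)$ and $|D^j\psi|\le r^{-j}$ for $0\le j\le2m+1$, then the norm of $\psi$ on $B\times B$ is bounded in terms of $m$.
\end{enumerate}
The norm of a vector-valued function on $X\times Y$ is the largest of the norms of its coordinates.

\begin{Def}
Let $X,Y\subset V$. An \emph{annihilator} on $X\times Y$ is a map $\varphi\colon X\times Y\to V^*$ such that
$$\varphi(x,y)e=1\quad\text{and}\quad\varphi(x,y)(x-y)=0 .$$
We denote by $\mu(X,Y)\in[0,\infty]$ the infimum of the norms of annihilators, and put $\mu(X)=\mu(X,X)$.
\end{Def}

The quantity $\mu$ is symmetric and monotone. It is subadditive under finite partitions of $X$ or $Y$, and invariant under translations and dilations of $V$. By (M2) and Tychonoff's theorem, it is the supremum of its values on finite subsets, and the infimum is attained when finite. Condition (iii) of Theorem~\ref{thm:main} says that $\mu(G)<\infty$ for the graph $G$ of $f$ (for $\K=\R$ take real parts of the $\psi_j$).

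The next result is essentially known, cf.\ \cite{jw,ap,ale}. We include the short proof.

\begin{Pro}\label{pro:schur}
Conditions \textup{(i)--(iii)} of Theorem~\textup{\ref{thm:main}} are equivalent for every function $f\colon\Omega\to\K$.
\end{Pro}
\begin{proof}
Assume (iii). Then $f$ is Lipschitz. If $N$ and $N'$ have finite spectra, with spectral projections $E_z$ and $E'_w$, then
$$f[N]R-Rf[N']=\sum_j\sum_{z,w}\psi_j(z,w)E_z(N_jR-RN_j')E'_w .$$
Factorizing $\psi_j$ bounds the $j$th term by $\|\psi_j\|\,\|N_jR-RN'_j\|$. Norm approximation by tuples with finite spectra gives (ii).

To deduce (i) from (ii), write $X=PDP^{-1}$ and $Y=QEQ^{-1}$ with $D,E$ diagonal and put $R=P^{-1}Q$. Then $f[X]-f[Y]=P(f[D]R-Rf[E])Q^{-1}$ and $D_jR-RE_j=P^{-1}(X_j-Y_j)Q$.

Assume (i). Let $F\subset\Omega$ be finite and let $D$ be the corresponding diagonal tuple on $\C^F$. Comparing $D\otimes I$ with $e^{tR}(D\otimes I)e^{-tR}$ as $t\to0$, we get
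$$\|[R,f[D]\otimes I]\|\le M\max_j\|[R,D_j\otimes I]\| .$$
(If $\kappa=1$, first take $R$ skew-Hermitian and then use $\left(\begin{smallmatrix}0&R\\-R^*&0\end{smallmatrix}\right)$.) So the map $([R,D_j])_j\mapsto[R,f[D]]$ is well defined and completely bounded by $M$. By Wittstock's extension theorem \cite[Theorem~8.2]{pau} it has the form $(R_j)_j\mapsto\sum_j\Theta_j(R_j)$, where the $\Theta_j$ are linear maps of norm at most $M$ on the full matrix algebra. The average of $R\mapsto U_1^*\Theta_j(U_1RU_2)U_2^*$ over diagonal unitaries $U_1,U_2$ is entrywise multiplication by a function $\psi_j$ with $\|\psi_j\|\le M$. Testing on matrix units gives the identity in (iii) on $F\times F$. Since $F$ is arbitrary, (iii) holds.
\end{proof}

Sets with finite $\mu$ are graphs. Hence the following result shows that (iii) implies (iv), for any $f$ and any number of refinements.

\begin{Pro}\label{pro:nec}
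For $M\ge1$, the collection $\fL=\{K\subset V\colon\mu(K)\le M\}$ is a zoom class and $\fL'=\fL$.
\end{Pro}
\begin{proof}
Let $K_i\in\fL$ and let $F\subset\Li K_i$ be finite. Choose maps $F\to K_i$ converging to the identity, pull back the annihilators and pass to a convergent subsequence. This gives $\mu(F)\le M$. So $\fL$ is a zoom class.

Let $C\in\fL$ be a cone, with an annihilator $\varphi$ of norm at most $M$. Fix a free ultrafilter on the positive integers. Bounded sequences in Hilbert space converge weakly along it, so multipliers have Grothendieck's double limit property. Thus for $v,w\in C$ we may put
$$\Phi(v,w)=\lim_i\lim_j\varphi(v/i,w/j)=\lim_j\lim_i\varphi(v/i,w/j),$$
and $\|\Phi\|\le M$, $\Phi e=1$. As $\varphi(v/i,w/j)(v/i-w/j)=0$, the first formula gives $\Phi(v,w)v=0$ and the second gives $\Phi(v,w)w=0$. For $x\in\K C$ choose $v_x\in C$ with $x\in\K v_x$. Then $\Phi(v_x,v_y)$ is an annihilator, so $\K C\in\fL$.

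Finally, let $K=T+C\in\fL$ and $t\in T$. For $x\in K$ and $\lambda\in\K$ the points $(1+\lambda/j)(x+jt)-jt\in\K K-jt$ tend to $x+\lambda t$ as $j\to\infty$. Hence $K+\K t\in\fL$, and this is again a cone invariant under $T$. Running through a basis of $T$ we get $\lin T+C\in\fL$. By the preceding paragraph, $\lin T+\K C\in\fL$.
\end{proof}

\section{Gluing annihilators}

Let $G\subset V$, let $\rho\colon G\to[0,\infty)$, and let $\tau$ and $\theta$ be constants with $0\le\tau\le\inf\rho$ and $0<\theta<1$. We call a function of $(x,y)$ \emph{small} if it has one of the forms
\begin{enumerate}[(S1)]
\item $\ell(x'-y')\,\tilde\ell(x'-y')$;
\item $b(z)\,\ell(x'-y')$, with $|b|\le\rho^\theta$;
\item $b(z)$, with $|b|\le\rho^{1+\theta}+\tau^\theta\rho^{1-\theta}$.
\end{enumerate}
Here $z$ stands for one of the variables $x,y$, and $\ell,\tilde\ell$ are $\R$-linear functionals of norm at most $1$.

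\begin{Lem}\label{lem:glue}
Let $M\ge1$, let $G$ be an $M$-graph of diameter at most $M$, and let $\rho\le M$ be $M$-Lipschitz. Suppose that $X,Y\subset G$ satisfy:
\begin{enumerate}[\upshape(a)]
\item $\mu(X\cap B,Y\cap B)\le M$ for each ball $B=B(x,\rho(x)/M)$ with $x\in X$;
\item there is $\varphi\colon X\times Y\to V^*$ with $\varphi e=1$ and $\|\varphi\|\le M$ such that $\varphi(x,y)(x-y)$ is a sum of at most $M$ products $\psi q$, where $\|\psi\|\le M$ and $q$ is small.
\end{enumerate}
Then $\mu(X,Y)$ is bounded in terms of $M$, $\theta$ and $n$.
\end{Lem}
\begin{proof}
Put $G_j=\{2^{-j}\le\rho<2^{1-j}\}$ and $\varepsilon=1/(7M)$. Cut $G_j$ into cells by a grid of cubes of diameter $\varepsilon2^{-j}$. Call cells $Q\subset G_j$ and $\tilde Q\subset G_l$, where $j\le l$, adjacent if $\dist(Q,\tilde Q)\le\varepsilon2^{-j}$. In that case $Q\cup\tilde Q$ has diameter at most $3\varepsilon2^{-j}$. Hence $l\le j+1$, and $Q\cup\tilde Q\subset B(x,\rho(x)/M)$ for each of its points $x$. Every cell is adjacent to boundedly many cells, so the ordered adjacent pairs split into boundedly many block diagonal patterns.

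Let $S\subset X\times Y$ consist of the pairs of points lying in adjacent cells. By (M3) and (a), $\|1_S\|\lesssim1$, and there is a map of norm $\lesssim1$ that vanishes off $S$ and satisfies the two equations of an annihilator on $S$. Off $S$ we have
\begin{equation}\label{eq:far}
|x'-y'|\ge c\max(\rho(x),\rho(y)).
\end{equation}
(If $\rho$ vanishes at $x$ or at $y$, this follows from the Lipschitz condition.)

For $u\in\K^n\setminus\{0\}$ let $h(u)\in V^*$ be the functional $x\mapsto\langle x',u\rangle/|u|^2$, and put $h(0)=0$. Off $S$ we use the annihilator
$$\varphi(x,y)-\bigl[\varphi(x,y)(x-y)\bigr]\,h(x'-y').$$
It remains to bound the norm of $(1-1_S)\,q\,h(x'-y')$ for small $q$. A smooth dyadic partition of unity gives $h=\sum_{i\in\mathbb Z}h_i$, where $h_i(u)=2^ih_0(2^iu)$ is supported in $2^{-i-1}\le|u|\le2^{1-i}$. By (M4) the functions $h_i$, $\ell h_i$ and $\ell\tilde\ell h_i$ of $x'-y'$ have norms $\lesssim2^i$, $\lesssim1$ and $\lesssim2^{-i}$, respectively.

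Only the indices with $2^{-i}\lesssim1$ occur, which settles the case (S1). In the other two cases $b$ vanishes where $\rho$ does, and we write $b=\sum_jb1_{G_j}$. The set $G_j$ is empty unless $\tau/2<2^{-j}\le M$. By \eqref{eq:far}, only the indices with $2^i\lesssim2^j$ contribute to the $j$th term. We thus obtain the bounds
$$\sum_j(1+|j|)2^{-\theta j}\lesssim1\quad\text{for (S2)},\qquad\sum_j\bigl(2^{-\theta j}+(2^j\tau)^\theta\bigr)\lesssim1\quad\text{for (S3)},$$
and the proof is complete.
\end{proof}

\section{Tame families}

We use freely the basic results on o-minimal structures \cite{vdd,dm}: $C^r$ cell decomposition, uniform finiteness, the monotonicity theorem, tame choice, and dimension theory, including the inequality $\dim(\bar A\setminus A)<\dim A$. Polynomial boundedness means that every tame function $\R\to\R$ grows at most polynomially. We need two further facts.
\begin{enumerate}[(T1)]
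\item (\L ojasiewicz's inequality.) Let $u,v\ge0$ be tame functions on the same set, with $u$ bounded. If $u\to0$ along every sequence along which $v\to0$, then $u\lesssim v^\theta$ for some rational $\theta\in(0,1)$. Indeed, the tame function $t\mapsto\sup\{u\colon v\le t\}$ tends to $0$ with $t$, and so is $O(t^\theta)$.
\item Identify a closed set $K\subset V$ with the compact subset $K\cup\{\infty\}$ of a sphere, and let $\delta$ be the resulting Hausdorff metric. The $\delta$-closure of a tame family of closed sets is again a tame family \cite{ms,ls}. Taking products, we get the same for families of finite tuples of sets.
\end{enumerate}
The metric space in (T2) is compact. Convergence $K_i\to K$ in it means pointwise convergence of the distance functions, and implies $K=\Li K_i$. If all the members of a tame family have dimension at most $p$, then so has every limit $K$. Indeed, by tame choice $K=\lim_{t\to0}K_t$ along a tame curve, so $\{0\}\times K$ lies in the frontier of $\bigcup_{t>0}\{t\}\times K_t$.

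From now on all objects depend tamely on a parameter $a$, which we usually suppress. Let $U\subset\R^m$. A \emph{thin set} is a closed set $W\subset\R^m$ of dimension less than $m$, and we write
$$d(s)=\dist(s,W).$$
Our assertions remain true when $W$ is enlarged. So we always assume that $\partial U\subset W$, and that $W\ne\varnothing$ if $m\ge1$. For $m=0$ we have $W=\varnothing$ and $d=\infty$, and the next three lemmas are trivial.

Lemmas~\ref{lem:harnack} and \ref{lem:verdier} are of a kind familiar from the theory of Verdier and Lipschitz stratifications \cite{ver,nv,hy}; in particular, the first-order estimate in Lemma~\ref{lem:harnack} is known. We give direct proofs of the versions we need.

\begin{Lem}\label{lem:harnack}
For a tame map $g\colon U\to\R^N$ there is a thin set $W$ such that $g$ is of class $C^{2m+3}$ on $U\setminus W$ and
$$|D^{j+1}g|\lesssim|D^jg|/d\qquad(0\le j\le2m+2).$$
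In particular, $\frac12|g(s)|\le|g|\le2|g(s)|$ on $B(s,cd(s))$ for $s\in U$.
\end{Lem}
\begin{proof}
It suffices to treat a scalar $g$ and $j=0$, and to apply the result to the partial derivatives. Choose $W$ so that on each component of $U\setminus W$ the function $g$ is $C^2$ and either vanishes identically or has no zeros. In the latter case we also require $u_i=\partial_ig/g$ and $\partial_iu_i$ to have constant signs.

Let $g(s)\ne0$, and let $I$ be the closed segment of length $d(s)$ centred at $s$ and parallel to the $i$th axis. On one half of $I$ we have $|u_i|\ge|u_i(s)|$. Therefore
$$Q(a,s):=\max_I|g|\big/\min_I|g|\ge\exp\bigl(d(s)|u_i(s)|/2\bigr).$$
If $d|u_i|$ were unbounded, then $t\mapsto\inf\{Q(a,s)\colon d(s)|u_i(s)|\ge t\}$ would be a finite tame function not less than $e^{t/2}$. This is impossible. The last assertion follows from Gronwall's inequality.
\end{proof}

\begin{Lem}\label{lem:select}
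Let $\mathscr P(s,b,r)$ be a tame condition on $s\in U$, $b\in A_s\ne\varnothing$ and $r>0$ which remains true when $r$ decreases. Suppose that for every tame choice $b_t(s)\in A_s$ with an additional parameter $t>0$ there are a tame family of thin sets $W_t$ and $c>0$ such that $\mathscr P(s,b_t(s),r)$ holds for $0<r\le c\dist(s,W_t)$. Then for some thin set $W$ and some $c>0$, the condition $\mathscr P(s,b,r)$ holds for all $b\in A_s$ and $0<r\le cd(s)$.
\end{Lem}
\begin{proof}
Let $R(s)\in[0,\infty]$ be the supremum of those $r$ for which $\mathscr P(s,b,r)$ holds for all $b$. Where $R(s)<\infty$, choose $b_t(s)$ so that $\mathscr P(s,b_t(s),R(s)+t)$ fails; elsewhere make any tame choice. Then $c\dist(s,W_t)\le R(s)+t$. Let $W$ be the fibre over $t=0$ of the closure of $\bigcup_{t>0}\{t\}\times W_t$. It is thin, and $cd(s)\le R(s)$. Now replace $c$ by $c/2$.
\end{proof}

\begin{Lem}\label{lem:verdier}
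Let $K_s$, $s\in U$, be a tame family of nonempty subsets of $V$.
\begin{enumerate}[\upshape(A)]
\item If $0\in K_s$ for all $s$, there is a thin set $W$ such that
$$|\dist(v,K_t)-\dist(v,K_s)|\lesssim|v|\,|t-s|/d(s)$$
for $v\in V$, $s\in U\setminus W$ and $|t-s|\le d(s)/2$.
\item If the $K_s$ lie in a fixed ball, there is a thin set $W$ with the following property. For $s\in U$, $0<r\le cd(s)$ and $w_0\in K_s$ there is an $\R$-linear map $\Lambda\colon\R^m\to V$ with $\|\Lambda\|\le1$ and
$$\dist(w-\Lambda\sigma,K_s)\le|\sigma|\bigl(|w-w_0|+|\sigma|\bigr)\qquad(|\sigma|\le1,\ w\in K_{s+r\sigma}).$$
\end{enumerate}
\end{Lem}
\begin{proof}
(A) Put $u(s,v)=\dist(v,K_s)\le|v|$, and let $\mathscr P(s,v,r)$ be the condition
$$\limsup_{t\to s}\frac{|u(t,v)-u(s,v)|}{|t-s|}\le\frac{|v|}r .$$
Given a tame choice $v(s)$, put $g(s)=u(s,v(s))$. Then
$$|u(t,v(s))-u(s,v(s))|\le|g(t)-g(s)|+|v(t)-v(s)|.$$
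So Lemma~\ref{lem:harnack}, applied to $g$ and $v$, verifies the hypothesis of Lemma~\ref{lem:select}. Thus for a suitable $W$ the above upper limit is $\lesssim|v|/d$ at every point of $U\setminus W$ and for every $v$. A bound for the pointwise Lipschitz constant everywhere on a segment is a bound for the Lipschitz constant, and (A) follows.

(B) The existence of $\Lambda$ is a tame condition on $(s,w_0,r)$ which remains true when $r$ decreases. By Lemma~\ref{lem:select} it is enough to consider a tame choice $w_0(s)\in K_s$. Apply Lemma~\ref{lem:harnack} to $w_0$, and part (A) to the sets $K_s-w_0(s)$. Put $t=s+r\sigma$, $\varepsilon=r/d(s)\le1/2$ and $\Lambda=rDw_0(s)$. Then $\|\Lambda\|\lesssim\varepsilon$, and for $w\in K_t$,
\begin{gather*}
|w_0(t)-w_0(s)-\Lambda\sigma|\lesssim\varepsilon^2|\sigma|^2,\\
\dist\bigl(w-w_0(t)+w_0(s),K_s\bigr)\lesssim\varepsilon|\sigma|\,|w-w_0(t)| .
\end{gather*}
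These estimates give the assertion when $\varepsilon$ is small enough.
\end{proof}

The last lemma says that a tame set is nearly conical at all scales except those close to boundedly many critical ones.

\begin{Lem}\label{lem:rings}
Let $\R$-linear subspaces $T_b\subset V$, closed sets $K_b\ni0$ and numbers $d_b\in(0,\infty]$ depend tamely on $b$. Let $\mathscr C$ be the set of all pairs $(T,C)$, with $C$ a cone, that are limits of sequences $(T_{b_i},K_{b_i}/\rho_i)$ with $\rho_i/d_{b_i}\to0$. There are $\theta\in(0,1)$, an integer $J$, and numbers $0=\tau_0\le\dots\le\tau_J=d_b$ and pairs $(T^\nu,C^\nu)\in\mathscr C$, $1\le\nu\le J$, depending tamely on $b$, such that whenever $\tau_{\nu-1}<\tau_\nu$,
\begin{align}
\dist(u,T^\nu)&\lesssim(\tau_{\nu-1}/\tau_\nu)^\theta|u|&&(u\in T_b),\label{eq:T}\\
\dist(v,C^\nu)&\lesssim\tau_{\nu-1}^\theta|v|^{1-\theta}+\tau_\nu^{-\theta}|v|^{1+\theta}&&(v\in K_b,\ \tau_{\nu-1}\le|v|<\tau_\nu).\label{eq:C}
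\end{align}
\end{Lem}
\begin{proof}
The rational exponent $\theta$ may decrease during the proof. For $0<\rho<d_b$ put $\xi_b(\rho)=(T_b,K_b/\rho,\rho/d_b)$. Let $\mathscr X$ be the closure of the set of these triples in the sum of the three metrics. It is compact, and tame by (T2). The function
$$\Delta(T,K,\eta)=\eta+\max_{1\le\lambda\le2}\delta(K,\lambda K)$$
is tame and continuous on $\mathscr X$, and its zero set is $\mathscr C\times\{0\}$. If $K\ni0$ is tame and closed, then $\dist(v,\lambda K)$ is a bounded tame function of $\lambda$, so $\lambda K$ converges to a cone as $\lambda\to\infty$. In particular $\mathscr C\ne\varnothing$, and by (T1),
\begin{equation}\label{eq:loj}
\dist(\xi,\mathscr C\times\{0\})\lesssim\Delta(\xi)^\theta\qquad(\xi\in\mathscr X).
\end{equation}

We claim that
\begin{equation}\label{eq:long}
\inf_{\rho_0\le\rho\le\rho_1}\Delta(\xi_b(\rho))\lesssim(\rho_0/\rho_1)^\theta\qquad(0<\rho_0<\rho_1<d_b).
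\end{equation}
By (T1) it suffices to show that the left side tends to $0$ with $\rho_0/\rho_1$. Suppose it stays above $\varepsilon>0$ along a sequence. A subsequence of the triples $\xi_b(\sqrt{\rho_0\rho_1})$ then converges to some $(T,K,0)$ with $\Delta(T,\lambda K,0)\ge\varepsilon$ for all $\lambda>0$. But $K$ is tame, so $\lambda K$ converges to a cone. This contradiction proves \eqref{eq:long}.

Choose the $\tau_\nu$ so that $\Delta(\xi_b(\rho))$ is monotone on each interval $(\tau_{\nu-1},\tau_\nu)$. On such an interval put $\omega(\rho)=\max(\tau_{\nu-1}/\rho,\rho/\tau_\nu)$. Monotonicity and \eqref{eq:long} give $\Delta(\xi_b(\rho))\lesssim\omega(\rho)^\theta$. Also, the distance between $\xi_b(\rho)$ and $\xi_b(\rho/\lambda)$ is at most $\Delta(\xi_b(\rho))$ for $1\le\lambda\le2$.

Let $\rho_*=0$ if $\tau_{\nu-1}=0$, and $\rho_*=\sqrt{\tau_{\nu-1}\tau_\nu}\le\infty$ otherwise. Moving from $\rho$ to $\rho_*$ in dyadic steps and summing a geometric series, we find that $\xi_*=\lim_{\rho\to\rho_*}\xi_b(\rho)$ exists and
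$$\dist(\xi_b(\rho),\xi_*)\lesssim\omega(\rho)^\theta,\qquad\Delta(\xi_*)\lesssim\inf\omega^\theta .$$
Choose tamely a point $(T^\nu,C^\nu,0)$ of $\mathscr C\times\{0\}$ nearest to $\xi_*$; for an empty interval choose any point. By \eqref{eq:loj} its distance from $\xi_b(\rho)$ is $\lesssim\omega(\rho)^\theta$. Finally, if $v\in K$, $|v|=1$ and $0\in\tilde K$, then $\dist(v,\tilde K)\lesssim\delta(K,\tilde K)$. Letting $\rho\to\rho_*$ we get \eqref{eq:T}, and letting $\rho\to|v|$ we get \eqref{eq:C}.
\end{proof}

\section{Lipschitz continuity of functional calculus}

We prove sufficiency for families, because the induction requires it.

\begin{Thm}\label{thm:fam}
Let $G_a\subset V$ be a tame family of sets of dimension at most $p$. If all the $G_a$ belong to a zoom class $\fA$ such that $\fA^{(p)}$ consists of graphs, then $\sup_a\mu(G_a)<\infty$.
\end{Thm}

Taking closures, we may assume that $G=G_a$ is closed. All members of $\fA^{(p)}$ are $L$-graphs for a single $L\ge1$. Otherwise this class would contain sets $\{0,u_i\}$ with $|u_i|=1$ and $u_i'\to0$, and hence a set that is not a graph.

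We use induction on $p$, for all $n$ at once. For $p=0$ the sets $G_a$ have bounded cardinality, and $\mu(\{x\},\{y\})\le L$ for $x,y\in G_a$. So let $p\ge1$ and assume the theorem for $p-1$. The induction hypothesis is used only in the following lemma.

\begin{Lem}\label{lem:cones}
Let $\R$-linear subspaces $T_s$ and cones $C_s$ depend tamely on $s\in U\subset\R^m$, with $T_s+C_s\in\fA$ and $\dim C_s\le p-m$. There is a thin set $W$ such that for each ball $B=B(s_0,r)$ with $s_0\in U$ and $0<r\le cd(s_0)$ there is a $V^*$-valued function $\Phi=\Phi((s,v),(t,w))$, defined for $s,t\in B$, $v\in C_s$ and $w\in C_t$, which satisfies
$$\Phi e=1,\qquad\Phi|_{T_s}=0,\qquad\Phi v=0,\qquad\Phi w=|w|\sum_{i=1}^m\psi_i\,\frac{s_i-t_i}r ,$$
where $\|\Phi\|\lesssim1$ and $\|\psi_i\|\lesssim1$.
\end{Lem}
\begin{proof}
\emph{Step 1: projectivization.} Put $E_s=\lin T_s$. The set $E_s+\K C_s$ belongs to $\fA'$, so it is an $L$-graph. Let $\Pi_s$ be the projection of $V$ along $E_s$ onto $\{x\colon x'\perp y'\text{ for all }y\in E_s\}$. It is $\K$-linear and tame in $s$, with $\|\Pi_s\|\le1+L$ and $\Pi_se=e$. Moreover $\K\Pi_sC_s\subset E_s+\K C_s$.

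By compactness there are $c_0>0$ and finitely many $\lambda\in V^*$ with $\lambda e=0$ such that, for any two vectors satisfying $|u|\le L|u'|$, one of these $\lambda$ satisfies $|\lambda u|\ge c_0|u|$ for both. Fix one such $\lambda$ and put
$$H_s=\{u\in\K\Pi_sC_s\colon\lambda u=1,\ |u|\le1/c_0\}\in\fA'.$$
This is the image of a part of the unit sphere of $C_s$ under $v\mapsto\Pi_sv/\lambda\Pi_sv$. Hence $\dim H_s\le p-m-1$.

Choose $W$ according to Lemma~\ref{lem:harnack} for $\Pi_s$ and, for each $\lambda$, according to Lemma~\ref{lem:verdier}(B) for $H_s$ on the set where $H_s\ne\varnothing$. For $c$ small, the latter lemma applies with radius $2r$ at each $s\in B$ with $H_s\ne\varnothing$. The sets
$$\tilde H=\{((s-s_0)/2r,u)\colon s\in B,\ u\in H_s\}\subset\tilde V:=\K^m\times V=\K^{m+n}\times\K$$
form a tame family with parameters $(a,s_0,r)$, and $\dim\tilde H\le p-1$.

\emph{Step 2: $\mu(\tilde H)\lesssim1$.} By a \emph{cylinder with base} $K\subset V$ we mean a set $\{(\sigma,u)\in\tilde V\colon u-\Lambda\sigma\in K\}$, where $\Lambda\colon\K^m\to V$ is $\K$-linear and $\|\Lambda\|\le2$. Consider the following property of a set $\tilde K\subset\tilde V$ and a number $R\in(0,\infty)$:
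\begin{itemize}
\item[$(*)$] $\tilde K$ is an $L_1$-graph of diameter at most $L_1R$, and for each $x\in\tilde K$ there is a cylinder $S$ with base in $\fA'$ such that $\dist(y,S)\le2|y-x|^2/R$ for all $y\in\tilde K$.
\end{itemize}
For a suitable constant $L_1$, the set $\tilde H$ satisfies $(*)$ with $R=1$. Indeed, the cylinders are provided by Lemma~\ref{lem:verdier}(B), with $\Lambda$ extended $\K$-linearly and a translate of $H_s$ as the base. The same lemma gives $\dist(u,H_s)\lesssim|t-s|/r$ for $u\in H_t$. Since each $H_s$ is an $L$-graph, $\tilde H$ is an $L_1$-graph.

For $0\le j\le p-1$ let $\fB_j$ consist of the subsets of cylinders with base in $\fA^{(j+1)}$, together with the sets that satisfy $(*)$ for some $R$. We check that $\fB_j$ is a zoom class. Only lower limits need attention, and we may pass to subsequences because this enlarges a lower limit. If $\Lambda_i\to\Lambda$, the lower limit of the corresponding cylinders with bases $K_i$ is a cylinder with base $\Li K_i$.

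Next, let $\tilde K_i$ satisfy $(*)$ with $R_i\to R\in[0,\infty]$, and put $\tilde K=\Li\tilde K_i$. If $R=0$, then $\tilde K$ has at most one point. Otherwise, given $x\in\tilde K$, take $x_i\in\tilde K_i$ tending to $x$, with their cylinders $S_i$. Along a subsequence both the maps $\Lambda_i$ and the closures of the $S_i$ converge. The limit is a cylinder $S$ with base in $\fA'$, and $\dist(y,S)\le2|y-x|^2/R$ on $\tilde K$. So $\tilde K$ satisfies $(*)$ if $R<\infty$, and $\tilde K\subset S$ if $R=\infty$.

Further, $\fB_j'\subset\fB_{j+1}$ for $j<p-1$. For if $\tilde T+\tilde C\in\fB_j$ is not $\{0\}$, then it is unbounded and so lies in a cylinder. The $\K$-linear map $Q(\sigma,u)=u-\Lambda\sigma$ of this cylinder satisfies $Q\tilde T+Q\tilde C\in\fA^{(j+1)}$, and therefore
$$Q(\lin\tilde T+\K\tilde C)=\lin Q\tilde T+\K Q\tilde C\in\fA^{(j+2)}.$$
A cylinder whose base is a graph is itself a graph. Thus $\fB_0^{(p-1)}\subset\fB_{p-1}$ consists of graphs, and the induction hypothesis gives $\mu(\tilde H)\lesssim1$. In other words, there are functions $\chi$ and $\Psi$ on $\tilde H\times\tilde H$ of norm $\lesssim1$, with values in $(\K^m)^*$ and $V^*$, such that
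$$\Psi e=1,\qquad\Psi(u_2-u_1)=\chi\bigl((s-t)/2r\bigr)\qquad(u_1\in H_s,\ u_2\in H_t).$$

\emph{Step 3: construction of $\Phi$.} Divide the points $(s,v)$ into finitely many classes, according to whether $\Pi_sv=0$ and to the set of those $\lambda$ for which $|\lambda\Pi_sv|\ge c_0|\Pi_sv|$. It suffices to define $\Phi$ on the product of two classes. Choose a $\lambda$ that serves both, and put $u_1=\Pi_sv/\lambda\Pi_sv$ and $u_2=\Pi_tw/\lambda\Pi_tw$ when these make sense. Let
$$\Phi_0=\begin{cases}\Psi-(\Psi u_1)\lambda&\text{if both $u_1$ and $u_2$ are defined},\\ e^*-(e^*u_i)\lambda&\text{if only $u_i$ is defined},\\ e^*&\text{if neither is defined},\end{cases}$$
and $\Phi=\Phi_0\Pi_s$. Then $\|\Phi\|\lesssim1$, $\Phi e=1$, $\Phi|_{T_s}=0$ and $\Phi v=0$. Finally,
$$\Phi w=\Phi_0\Pi_tw+\Phi_0(\Pi_s-\Pi_t)w .$$
The first term equals $(\lambda\Pi_tw)\,\chi((s-t)/2r)$ or $0$, so it has the required form. So has the second, by (M5), the bounds $|D^j\Pi|\lesssim r^{-j}$ on $2B$, and the formula $\Pi_s-\Pi_t=\sum_i(s_i-t_i)\int_0^1(\partial_i\Pi)_{t+y(s-t)}\,dy$.
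\end{proof}

Call a tame family of sets $Z\subset G$ \emph{exceptional} if there is $M$ such that
$$\mu(G\cap B(x,r))\le M\qquad\text{whenever }x\in V,\ r>0\text{ and }\dist(x,Z)\ge Mr .$$
Trivially $G$ is exceptional. Our goal is to show that $\varnothing$ is.

An \emph{$m$-sheet} is a tame family of sets $\Gamma=\gamma(U)\subset G$, where $U\subset\R^m$ is open (possibly empty), $\gamma$ is $C^1$, $|D\gamma|\lesssim1$ and $\pi\gamma(s)=s$. Here $\pi\colon V\to\R^m$ is a fixed map whose components are $m$ of the real coordinates of $x'$.

Every tame family $Z\subset G$ of dimension at most $m$ is a union of finitely many $m$-sheets and a family of dimension less than $m$. Indeed, at a point where $Z$ is an $m$-dimensional $C^1$ manifold, its tangent space is an $L$-graph, so $|u|\lesssim|\pi u|$ on it for some $\pi$. On the set of points served by a given $\pi$, the fibres of $\pi$ are finite. It remains to apply cell decomposition to this set.

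\begin{Lem}\label{lem:sheet}
If $Z\cup\Gamma$ is exceptional and $\Gamma$ is an $m$-sheet, $m\le p$, then $Z\cup Z^*$ is exceptional for some tame $Z^*\subset G$ of dimension less than $m$.
\end{Lem}
\begin{proof}
\emph{Step 1: cones along the sheet.} For $s\in U$ put
$$T_s=D\gamma(s)\R^m,\qquad K_s=\{v\colon\pi v=0,\ \gamma(s)+v\in G\}.$$
Choose a thin set $W^0$ according to Lemma~\ref{lem:harnack} for $\gamma$ and Lemma~\ref{lem:verdier}(A) for $K_s$, and such that $\dim K_s\le p-m$ off $W^0$. Let $d^0=\dist(\cdot,W^0)$. Apply Lemma~\ref{lem:rings} to $T_s$, $K_s$ and $d^0(s)$, with $b=(a,s)$ and $s\in U\setminus W^0$. We obtain numbers $\tau_\nu(s)$ and pairs $(T_s^\nu,C_s^\nu)\in\mathscr C$.

Every $(T,C)\in\mathscr C$ satisfies $\dim C\le p-m$, and we claim that $T+C\in\fA$. Let $(T_{s_i},K_{s_i}/\rho_i)\to(T,C)$ with $\rho_i/d^0(s_i)\to0$; the parameter $a$ also varies with $i$. Given $u\in T$ and $v\in C$, take $v_i\in K_{s_i}$ with $v_i/\rho_i\to v$, and put $t_i=s_i+\rho_i\pi u$. Since $D\gamma(s_i)\pi$ is a bounded sequence of projections onto $T_{s_i}$ and $|D^2\gamma|\lesssim1/d^0$, we have $(\gamma(t_i)-\gamma(s_i))/\rho_i\to u$. By Lemma~\ref{lem:verdier}(A), $\dist(v_i,K_{t_i})=o(\rho_i)$. Hence $u+v\in\Li\rho_i^{-1}(G-\gamma(s_i))$, which proves the claim. In the same way $T_s\in\fA$.

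Enlarge $W^0$ to a thin set $W$ according to Lemma~\ref{lem:cones} for the families $(T_s^\nu,C_s^\nu)$ and $(T_s,\{0\})$ and, if $m\ge1$, according to Lemma~\ref{lem:harnack} for the functions $\tau_\nu$. Put
$$Z^*=\bar\Gamma\cap\pi^{-1}(W).$$
Then $\dim Z^*<m$. Following $\gamma$ along the segment from $s\in U$ to a nearest point of $W$, we see that $\dist(\gamma(s),Z^*)\lesssim d(s)$.

\emph{Step 2: reduction to one range of scales.} Let $M$ be the constant of $Z\cup\Gamma$, and let $\dist(x_0,Z\cup Z^*)\ge M'r_0$ with $M'$ large. We must bound $\mu(G\cap B(x_0,r_0))$. If $\dist(x_0,\Gamma)\ge Mr_0$, there is nothing to prove. Otherwise this set lies in
$$G_0=G\cap B(\gamma(s_0),r),\qquad r=(M+1)r_0,$$
for some $s_0\in U$. By the choice of $M'$, both $d(s_0)/r$ and $\dist(\gamma(s_0),Z)/r$ exceed any constant fixed in advance. So Lemma~\ref{lem:cones} applies to $B=B(s_0,r)$, and $\frac12\tau_\nu(s_0)\le\tau_\nu\le2\tau_\nu(s_0)$ on $B$. Moreover, Taylor's formula with integral remainder and (M5) give, for $s,t\in B$,
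\begin{equation}\label{eq:taylor}
\gamma(s)-\gamma(t)=\sum_i\partial_i\gamma(s)(s_i-t_i)+\frac1r\sum_{i,j}\psi_{ij}(s,t)(s_i-t_i)(s_j-t_j)
\end{equation}
with $\|\psi_{ij}\|\lesssim1$.

For $x\in G_0$ put $s_x=\pi x\in B$ and $v_x=x-\gamma(s_x)\in K_{s_x}$. The map $x\mapsto v_x$ has Lipschitz constant $\lesssim1$, and $|v_x|\lesssim r$. If $t\in2B$, then $|v_x|\lesssim|x-\gamma(t)|+|s_x-t|\lesssim|x-\gamma(t)|$. The other points of $\Gamma$, and those of $Z$, are at distance at least $r$ from $x$. Hence $\dist(x,Z\cup\Gamma)\ge c|v_x|$, and consequently
\begin{equation}\label{eq:whitney}
\mu\bigl(G\cap B(x,c|v_x|)\bigr)\le M\qquad(x\in G_0).
\end{equation}

As $|v_x|<d^0(s_x)$, the sets
$$X_\nu=\{x\in G_0\colon\tau_{\nu-1}(s_x)\le|v_x|<\tau_\nu(s_x)\},\qquad1\le\nu\le J,$$
partition $G_0$. By symmetry and subadditivity it suffices to bound $\mu(X,Y)$ for $X=X_\nu\ne\varnothing$ and $Y=X_1\cup\dots\cup X_\nu$. Put $\tau=\tau_{\nu-1}(s_0)$ and $R=\min(\tau_\nu(s_0),r)>0$. Then
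\begin{equation}\label{eq:range}
|v_x|\ge\tau/2\ \text{ on }X,\qquad|v_x|\le2\tau\ \text{ on }Y\setminus X,\qquad|v_x|\lesssim R\ \text{ on }Y,
\end{equation}
and in particular $\tau\lesssim R$.

\emph{Step 3: balls of radius $R$.} We show that
\begin{equation}\label{eq:local}
\mu(X\cap B_1,Y\cap B_1)\lesssim1\quad\text{for every ball $B_1\subset V$ of radius $R$}.
\end{equation}
Rescale so that $R=1$; then $r\ge1$. We apply Lemma~\ref{lem:glue} on $Y\cap B_1$ with $\rho(x)=\max(|v_x|,\tau)$. Its hypothesis (a) follows from \eqref{eq:whitney} and \eqref{eq:range}.

For $x\in X$ let $w_x$ be a point of $C^\nu_{s_x}$ nearest to $v_x$, and for $x\in Y\setminus X$ let $w_x=0$. By \eqref{eq:C} and \eqref{eq:range}, on $Y$ we have
$$|w_x|\le2\rho(x),\qquad|v_x-w_x|\lesssim\rho(x)^{1+\theta}+\tau^\theta\rho(x)^{1-\theta}.$$
Let $\Phi$ be given by Lemma~\ref{lem:cones} for $(T^\nu_s,C^\nu_s)$, and put $\varphi=\varphi(x,y)=\Phi((s_x,w_x),(s_y,w_y))$. Since $\varphi w_x=0$,
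$$\varphi(x-y)=\varphi\bigl(\gamma(s_x)-\gamma(s_y)\bigr)+\varphi(v_x-w_x)-\varphi(v_y-w_y)-\varphi w_y .$$
Up to multipliers of norm $\lesssim1$, the second and third terms are sums of functions of type (S3), and the fourth is a sum of functions of type (S2). In the first term we use \eqref{eq:taylor}. Its quadratic part gives functions of type (S1). In its linear part we may replace $\partial_i\gamma(s_x)$ by its component orthogonal to $T^\nu_{s_x}$, because $\varphi$ vanishes on that subspace. By \eqref{eq:T} this component has length $\lesssim\tau^\theta\le\rho(x)^\theta$, so we get functions of type (S2). Thus (b) holds, and \eqref{eq:local} follows.

\emph{Step 4: the whole ball.} Now rescale so that $r=1$; then $R\le1$. We apply Lemma~\ref{lem:glue} on $Y$, taking both $\rho$ and the constant $\tau$ of that lemma equal to $R$. Hypothesis (a) follows from \eqref{eq:local}. Let $\varphi=\Phi((s_x,0),(s_y,0))$, where $\Phi$ is given by Lemma~\ref{lem:cones} for $(T_s,\{0\})$. Then
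$$\varphi(x-y)=\varphi\bigl(\gamma(s_x)-\gamma(s_y)\bigr)+\varphi v_x-\varphi v_y .$$
This time $\varphi$ vanishes on the linear part of \eqref{eq:taylor}, so the first term gives only functions of type (S1). The other two give functions of type (S3), by \eqref{eq:range}. Hence $\mu(X,Y)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:fam}}]
Suppose there is an exceptional family of dimension at most $m$. Decompose it into $m$-sheets and a part of lower dimension, and remove the sheets one at a time by Lemma~\ref{lem:sheet}. The result is an exceptional family of dimension less than $m$. Starting from $G$ and $m=p$, we find after $p+1$ such stages that $\varnothing$ is exceptional. So $\mu$ is uniformly bounded on the bounded subsets of the $G_a$, and hence on the $G_a$ themselves.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
By Propositions~\ref{pro:schur} and \ref{pro:nec}, conditions (i)--(iii) are equivalent and imply (iv). The graph of $f$ has dimension $p$, so Theorem~\ref{thm:fam} with $\fA=\fA_f$ shows that (iv) implies (iii).
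\end{proof}

\section{Consequences and examples}

We shall use the classical fact that the $k\times k$ matrix $[\sgn(i-j)]$ has multiplier norm of order $\log k$ \cite{kp}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:space}}]
Clearly (i) implies (ii) and (iii). Each of the latter implies that $f$ is Lipschitz, and that the restrictions of $f$ to lines have Lipschitz constants $o(\log k)$ on Hermitian $k\times k$ matrices, uniformly over the lines. This bound is preserved by rescaling and by pointwise limits. It fails for $\alpha t+\beta|t|$ with $\beta\ne0$. Indeed, the derivative of $A\mapsto|A|$ at an invertible diagonal matrix is entrywise multiplication by the divided differences of $|t|$, and at the pairs $(q^i,-q^j)$ these tend to $\sgn(i-j)$ as $q\to\infty$. So (iv) holds.

Assume (iv). Let $\mathscr F$ be the closure, under pointwise convergence, of the set of functions $y\mapsto r^{-1}f(x+ry)+b$ with $x\in\R^n$, $r>0$ and $b\in\R$. By the Arzel\`a--Ascoli theorem, the subsets of the graphs of members of $\mathscr F$ form a zoom class $\fA$. Let a cone $C$ lie in the graph of $g\in\mathscr F$. Then $g(0)=0$, and $g$ is tame by (T2). So $h(y)=\lim_{r\to0+}g(ry)/r$ exists. The function $h$ belongs to $\mathscr F$, it is positively homogeneous, and its graph contains $C$. For each unit vector $u$ we have $h(tu)=\alpha t+\beta|t|$, and $\beta=0$ because $f$ has no corner. Thus $h$ is odd and its graph contains $\R C$. So $\fA'=\fA$, and Theorem~\ref{thm:main} gives (i).
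\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor}}]
(A) The graphs of all the functions in question form a semialgebraic family. The set $\mathscr F$ of these functions is invariant under the rescalings used above. It is also closed under pointwise limits: normalize the coefficient vector of $(P,Q)$ and pass to a subsequence; the limit of $Q$ cannot vanish, for then so would that of $P$. If $h\in\mathscr F$ is positively homogeneous, the polynomial identity $Q(tu)\,t\,h(u)=P(tu)$ extends from $t>0$ to all $t$. So $h(-u)=-h(u)$ when $Q(-u)\ne0$, and by continuity $h$ is odd. As in the previous proof, the subsets of the graphs form a zoom class equal to its refinement. Now apply Theorem~\ref{thm:fam}.

(B) Let the graph of $f$ be an $L$-graph, and let $N$ be its degree, that is, the sum of the degrees of its irreducible components. Let $\fA$ consist of the subsets of algebraic $L$-graphs of degree at most $N$. By the compactness of the space of projective algebraic cycles of bounded degree (see e.g.\ \cite{chi}), $\fA$ is a zoom class. A complex polynomial that vanishes on $T+C$ vanishes on $\lin T+\C C$. So $\fA'=\fA$, and Theorem~\ref{thm:main} applies. The converse is trivial.

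(C) The class $\fA_f^{(j)}$ consists of the subsets of the members of a $\delta$-closed family $\mathscr K_j$, defined as follows. The family $\mathscr K_0$ is the closure of the family of translated dilates of the closure of the graph. For $K\in\mathscr K_j$ and a real subspace $T\subset K$, let $C$ be the largest cone with $T+C\subset K$. We obtain $\mathscr K_{j+1}$ by adding to $\mathscr K_j$ the translates of the closures of all the sets $\lin T+\K C$, and taking the $\delta$-closure.

By (T2) these families are semialgebraic. That one semialgebraic family is the $\delta$-closure of another is a first-order statement about their coefficients. Hence the closure can be defined with real algebraic coefficients, and it can be found by listing all candidates and using Tarski's decision procedure. The same procedure decides whether all members of $\mathscr K_p$ are graphs.
\end{proof}

\begin{Exm}\label{exm:lines}
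In Theorem~\ref{thm:space} one cannot dispense with the common constant in (ii), or with the moving centres in the definition of a corner. The function
$$f(x,y)=\frac{x\sqrt{x^4+y^2}}{(1+x^2+y^2)\sqrt{x^2+y^2}},\qquad f(0,0)=0,$$
is Lipschitz on $\R^2$. Its restriction to any line is $C^1$ with derivative vanishing at infinity, so that restriction has no corner and is operator Lipschitz. But $\varepsilon^{-3/2}\bigl(f(\varepsilon,\varepsilon^{3/2}t)-f(\varepsilon,0)\bigr)\to|t|$ as $\varepsilon\to0+$. So $f$ is not operator Lipschitz.
\end{Exm}

\begin{Exm}
Already on a half-plane the test on lines fails and two refinements are needed. Let $G$ be the graph of $f(x,y)=xy/\sqrt{x^2+y^2}$ over $\{y\ge0\}$, with $f(0,0)=0$. It is a closed cone. Every member of $\fA_f$ lies in a translate of $G$ or in a plane of bounded slope, and a cone contained in a translate of $G$ is contained in $G$. The set $\R G$ is the graph of the Lipschitz function $x|y|/\sqrt{x^2+y^2}$. So $\fA_f'$ consists of graphs. However, magnifying $\R G$ at the point over $(1,0)$ gives the graph of $|y|$. Hence $\fA_f^{(2)}$ contains a set that is not a graph, and $f$ is not operator Lipschitz.

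On the other hand, every cone in $G$ that lies over a line is contained in a line. So the members of $\fA_f$ lying over lines, together with the subsets of lines of suitably bounded slope, form a zoom class equal to its refinement. By Theorem~\ref{thm:fam}, the restrictions of $f$ to the lines and half-lines in its domain are operator Lipschitz with a common constant.
\end{Exm}

\begin{Exm}\label{exm:exp}
By Miller's theorem \cite{mil}, an o-minimal expansion of the real field that is not polynomially bounded defines the exponential function. It therefore defines the following variant of the classical $C^1$ counterexamples (cf.\ \cite{ap}). On a short interval $[-\varepsilon,\varepsilon]$ let $f(t)=0$ for $t\le0$ and $f(t)=tg(t)$ for $t>0$, where $g(t)=1/\log\log\log(1/t)$. As $f$ is $C^1$, every unbounded member of $\fA_f$ lies in a line of bounded slope. So all the refinements of $\fA_f$ consist of graphs.

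Now take $t_i=k^{-2i}$ for $1\le i\le k$, with $k$ large. The divided difference of $f$ at $(t_i,-t_j)$ equals $g(t_i)\,t_i/(t_i+t_j)$. Here $g(t_i)\ge c/\log\log k$, while $t_i/(t_i+t_j)$ differs from $(1+\sgn(j-i))/2$ by at most $k^{-2}$. The multiplier norm of this matrix is thus at least $c\log k/\log\log k$, and $f$ is not operator Lipschitz. Consequently, Theorem~\ref{thm:main} holds in an o-minimal expansion of the real field iff that expansion is polynomially bounded.
\end{Exm}

\begin{thebibliography}{99}
\bibitem{ale} A.B. Aleksandrov, \textit{Operator Lipschitz functions in several variables and M\"obius transformations}, J. Math. Sci. (N.Y.) \textbf{209} (2015), 665--682.
\bibitem{ap2} A.B. Aleksandrov and V.V. Peller, \textit{Operator and commutator moduli of continuity for normal operators}, Proc. London Math. Soc. \textbf{105} (2012), 821--851.
\bibitem{ap} A.B. Aleksandrov and V.V. Peller, \textit{Operator Lipschitz functions}, Russian Math. Surveys \textbf{71} (2016), 605--702.
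\bibitem{apps} A.B. Aleksandrov, V.V. Peller, D.S. Potapov and F.A. Sukochev, \textit{Functions of normal operators under perturbations}, Adv. Math. \textbf{226} (2011), 5216--5251.
\bibitem{bmp} E. Bierstone, P.D. Milman and W. Paw\l ucki, \textit{Differentiable functions defined in closed sets. A problem of Whitney}, Invent. Math. \textbf{151} (2003), 329--352.
\bibitem{chi} E.M. Chirka, \textit{Complex Analytic Sets}, Kluwer, Dordrecht, 1989.
\bibitem{vdd} L. van den Dries, \textit{Tame Topology and O-minimal Structures}, Cambridge Univ. Press, Cambridge, 1998.
\bibitem{dm} L. van den Dries and C. Miller, \textit{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.
\bibitem{fef} C. Fefferman, \textit{Whitney's extension problem for $C^m$}, Ann. of Math. \textbf{164} (2006), 313--359.
\bibitem{gla} G. Glaeser, \textit{\'Etude de quelques alg\`ebres tayloriennes}, J. Analyse Math. \textbf{6} (1958), 1--124.
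\bibitem{hy} I. Halupczok and Y. Yin, \textit{Lipschitz stratifications in power-bounded o-minimal fields}, J. Eur. Math. Soc. \textbf{20} (2018), 2717--2767.
\bibitem{jw} B.E. Johnson and J.P. Williams, \textit{The range of a normal derivation}, Pacific J. Math. \textbf{58} (1975), 105--122.
\bibitem{kat} T. Kato, \textit{Continuity of the map $S\mapsto|S|$ for linear operators}, Proc. Japan Acad. \textbf{49} (1973), 157--160.
\bibitem{kp} S. Kwapie\'n and A. Pe\l czy\'nski, \textit{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.
\bibitem{ls} J.-M. Lion and P. Speissegger, \textit{A geometric proof of the definability of Hausdorff limits}, Selecta Math. (N.S.) \textbf{10} (2004), 377--390.
\bibitem{ms} D. Marker and C. Steinhorn, \textit{Definable types in o-minimal theories}, J. Symbolic Logic \textbf{59} (1994), 185--198.
\bibitem{mil} C. Miller, \textit{Exponentiation is hard to avoid}, Proc. Amer. Math. Soc. \textbf{122} (1994), 257--259.
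\bibitem{np} F.L. Nazarov and V.V. Peller, \textit{Functions of perturbed $n$-tuples of commuting self-adjoint operators}, J. Funct. Anal. \textbf{266} (2014), 5398--5428.
\bibitem{nv} N. Nguyen and G. Valette, \textit{Lipschitz stratifications in o-minimal structures}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 399--421.
\bibitem{nie} P. Niemiec, \textit{Functional calculus for diagonalizable matrices}, arXiv:1211.7247 (2012).
\bibitem{pau} V. Paulsen, \textit{Completely Bounded Maps and Operator Algebras}, Cambridge Univ. Press, Cambridge, 2002.
\bibitem{pel} V.V. Peller, \textit{Hankel operators in the perturbation theory of unitary and self-adjoint operators}, Funct. Anal. Appl. \textbf{19} (1985), 111--123.
\bibitem{ver} J.-L. Verdier, \textit{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.
\end{thebibliography}

\end{document}
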